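\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Direct proofs of multiplicity for fractional Schr\"odinger-Poisson-Slater equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the main existence and multiplicity theorem of Gloss, Mercuri, Perera and Ribeiro for the equation
\[
(-\Delta)^s u+(I_\alpha*u^2)u=f(|x|,u)\quad\text{in }\R^N
\]
with a subscaled nonlinearity $f$. Two minimisations replace the critical groups, the Pohozaev identity and the regularity theory of the original argument. They also give more: a nonnegative and a nonpositive nontrivial solution exist for every value of the parameter above the first scaled eigenvalue, resonant or not. A second, independent argument, in which the action is maximised along the orbits of the scaling, gives their positive energy multiplicity theorems for critical nonlinearities. It needs no Pohozaev identity either, and it removes the restriction $s>N/4$.
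\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns radial solutions of the fractional Schr\"odinger-Poisson-Slater equation
\begin{equation}\label{P}
(-\Delta)^s u+(I_\alpha*u^2)u=f(|x|,u)\quad\text{in }\R^N,\tag{$\mathcal P$}
\end{equation}
where $I_\alpha(x)=C_\alpha|x|^{\alpha-N}$ is the Riesz kernel and $f$ is a Carath\'eodory function. As in \cite{GMPR}, the standing assumptions are
\[
N\ge2,\qquad 0<s<1,\qquad 1<\alpha<N,\qquad 4s+\alpha>N.
\]
Under these assumptions the exponents
\[
p_{\rm rad}=2+\frac{4s(N-\alpha)}{2s(N+\alpha-2)+N-\alpha},\qquad
p=2^*_{s,\alpha}=\frac{2(4s+\alpha)}{2s+\alpha},\qquad
2^*_s=\frac{2N}{N-2s}
\]
satisfy $2<p_{\rm rad}<p<2^*_s$.

The space $\dot H^s(\R^N)$ consists of the functions $u\in L^{2^*_s}(\R^N)$ for which $[u]^2:=\langle u,u\rangle=\|(-\Delta)^{s/2}u\|_{L^2}^2$ is finite, where
\[
\langle u,v\rangle=C_{N,s}\iint_{\R^N\times\R^N}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
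\]
Put $D(\phi,\psi)=\int_{\R^N}(I_\alpha*\phi)\psi\,dx$. The radial Coulomb-Sobolev space and its norm are
\[
E=\{u\in\dot H^s(\R^N): u\text{ radial},\ D(u^2,u^2)<\infty\},\qquad
\|u\|^2=[u]^2+D(u^2,u^2)^{1/2}.
\]
We use two published facts about this space, both of which are also taken as known in \cite{GMPR}. First, $D(u^2,u^2)^{1/4}$ is a uniformly convex norm \cite[Section 2]{MMVS} and $E$ is complete \cite[Proposition 2.1]{BGMMV}, so $E$ is a reflexive Banach space. Second, by \cite[Theorems 1.4 and 1.5]{BGMMV},
\begin{equation}\label{emb}
E\hookrightarrow L^r(\R^N)\ \text{ for } p_{\rm rad}<r\le 2^*_s,\ \text{ compactly if } r<2^*_s .
\end{equation}

Let $F(|x|,t)=\int_0^tf(|x|,\tau)\,d\tau$, and set
\[
I(u)=\frac12[u]^2+\frac14D(u^2,u^2),\qquad K_r(u)=\frac1r\int_{\R^N}|u|^r\,dx,\qquad J=K_p .
\]
The functional $I$ is a continuous polynomial on $E$, with $I'(u)v=\langle u,v\rangle+D(u^2,uv)$. Following \cite{GMPR}, a solution of \eqref{P} means a critical point in $E$ of the action, or energy,
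\[
\Phi(u)=I(u)-\int_{\R^N}F(|x|,u)\,dx .
\]

For $s=1$, $N=3$ and $\alpha=2$, pure powers $f$ were studied by Ruiz \cite{Ruiz10} and by Ianni and Ruiz \cite{IR}, who observed that the exponent $p$ leads to a nonlinear eigenvalue problem. Mercuri and Perera \cite{MP} built a critical point theory around this eigenvalue problem, and Gloss, Mercuri, Perera and Ribeiro \cite{GMPR} applied it to \eqref{P}. One axiom of that theory is a Pohozaev identity for eigenfunctions. Its verification in \cite{GMPR} takes a Moser iteration, a Schauder bootstrap and the Caffarelli-Silvestre extension. Their leading result, \cite[Theorem 1.1]{GMPR}, then follows from the critical group computations and the Morse theory of \cite{MP}. Their results on critical growth use the Pohozaev identity again, together with a pseudo-index and the condition $s>N/4$. The later papers \cite{MMP,Perera26} treat related equations with $s=1$ in the same framework, under analogous restrictions.

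Our purpose is to prove \cite[Theorem 1.1]{GMPR} directly from \eqref{emb}. We discard $f$ on a half-line and minimise. This truncation is a classical way of producing solutions of constant sign (see e.g.\ \cite{AR}), and minimisation in $E$ was used for pure powers in \cite[Theorem 1.3]{Ruiz10}. Minimisation also gives the first solution in \cite{MP,GMPR}, where critical groups show that it is not zero and produce the second one. What we observe is that a single scaled test function of constant sign does both jobs.

We also simplify the critical case, by working with $\Lambda(u)=\sup_t\Phi(u_t)$, where $u_t$ is the natural scaling. Reductions of this type are due to Szulkin and Weth \cite{SW} for rays and to Jeanjean and Lu \cite{JL} for dilations. The use of Palais-Smale sequences that carry a Pohozaev relation goes back to Jeanjean \cite{Jeanjean} (see also \cite{HT}), and the corresponding constraint for Schr\"odinger-Poisson equations to Ruiz \cite{Ruiz06}. The closest work on scaled problems is that of Perera and Silva \cite{PS1,PS2}. They prescribe the energy, and rely on the Pohozaev identity to show that their constraint is natural.

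\subsection*{Main results}
\addcontentsline{toc}{subsection}{Main results}

Let $\M=\{u\in E:I(u)=1\}$, let $i$ be the $\mathbb Z_2$-cohomological index of Fadell and Rabinowitz \cite{FR}, and let $\F_k$ be the family of symmetric sets $Y\subset\M$ with $i(Y)\ge k$. The scaled eigenvalues of \cite{GMPR} are the numbers
\begin{equation}\label{lk}
\lambda_k=\inf_{Y\in\F_k}\ \sup_{u\in Y}\frac1{J(u)},\qquad k\ge1 .
\end{equation}
We use only this definition, and never the fact that $I'(u)=\lambda_kJ'(u)$ has nontrivial solutions.

In the subscaled case, the hypotheses of \cite{GMPR} are that, for a.e.\ $x$ and all $t$,
\begin{align}
|f(|x|,t)|&\le a_1|t|^{q_1-1}+a_2|t|^{q_2-1}+a_0(x), && p_{\rm rad}<q_1,q_2<p,\label{finf}\\
\bigl|f(|x|,t)-\lambda|t|^{p-2}t\bigr|&\le a_3|t|^{q_3-1}+a_4|t|^{q_4-1}, && p<q_3<q_4<2^*_s.\label{fzero}
\end{align}
Here $a_1,\dots,a_4>0$ are constants and $a_0\in L^{r'}(\R^N)$ for some $r\in(p_{\rm rad},2^*_s]$, with $1/r+1/r'=1$.

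\begin{theorem}\label{main}
Assume \eqref{finf} and \eqref{fzero}. If $\lambda>\lambda_1$, then \eqref{P} has two nontrivial solutions $u_1\ge0$ and $u_2\le0$, both with negative energy.
\end{theorem}

Theorem 1.1 of \cite{GMPR} assumes in addition that $\lambda$ is not an eigenvalue, and gives one nontrivial solution for $\lambda>\lambda_1$ and two for $\lambda>\lambda_2$. Since $\lambda_2\ge\lambda_1$, it is contained in Theorem \ref{main}. So is \cite[Theorem 1.5]{GMPR}, where nonresonance is replaced by a sign condition on $F-\lambda|t|^p/p$.

The other two results concern the odd nonlinearity
\begin{equation}\label{fpow}
f(t)=\lambda|t|^{p-2}t+\mu|t|^{q-2}t+\nu|t|^{2^*_s-2}t,\qquad \nu\in\{0,1\}.
\end{equation}

\begin{theorem}\label{crit}
Let $f$ be given by \eqref{fpow} with $\nu=1$, $\mu\ge0$ and $p<q<2^*_s$, and let $m\ge1$. Then \eqref{P} has at least $m$ pairs of solutions with positive energy in each of the following cases:
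\begin{enumerate}
\item[(i)] $\lambda_k=\dots=\lambda_{k+m-1}$ and $\lambda_k-\delta_k<\lambda<\lambda_k$, for a suitable $\delta_k>0$ independent of $\mu$;
\item[(ii)] $\lambda\in\R$ and $\mu>\mu_m$, for a suitable $\mu_m=\mu_m(\lambda)>0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 1.7 and 1.9]{GMPR}, which require $s>N/4$ and hence $N\le3$. With a subscaled term of negative sign, the same argument gives the following.

\begin{theorem}\label{near0}
Let $f$ be given by \eqref{fpow} with $\mu<0$, $p_{\rm rad}<q<p$ and $\lambda>\lambda_k$. If $\nu=0$, or if $\nu=1$ and $|\mu|$ is small enough, then \eqref{P} has at least $k$ pairs of solutions with positive energy.
\end{theorem}

This contains \cite[Theorems 1.15 and 1.16]{GMPR}, which assume nonresonance and $s>N/4$, respectively. The three theorems thus cover every result of \cite{GMPR} in which the number of solutions is read off from the position of $\lambda$ among the $\lambda_k$. Theorems 1.2, 1.4, 1.6, 1.10, 1.13 and 1.14 of that paper are not considered here.

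Theorem \ref{main} is proved in Section \ref{sec3}, using only formulas \eqref{scal}--\eqref{l1} from Section \ref{sec2}. Theorems \ref{crit} and \ref{near0} are proved in Sections \ref{sec4} and \ref{sec5}. No result of \cite{GMPR} or \cite{MP} is used.

\section{Scaling on the fractional Coulomb-Sobolev space}\label{sec2}

Let $\theta=(2s+\alpha)/2$ and $\sigma=4s+\alpha-N$. We reparametrise the scaling of \cite{GMPR} by setting
\[
u_t(x)=t^{\theta/\sigma}u(t^{1/\sigma}x)\quad (t>0),\qquad u_0=0 .
\]
A change of variables shows that both $[u]^2$ and $D(u^2,u^2)$ are multiplied by $t$. Hence $\|u_t\|\le\max\{t^{1/2},t^{1/4}\}\|u\|$, and
\begin{equation}\label{scal}
I(u_t)=tI(u),\qquad K_r(u_t)=t^{\gamma_r}K_r(u),\qquad \gamma_r=\frac{\theta r-N}{\sigma}.
\end{equation}
The exponent $\gamma_r$ is affine and increasing in $r$, with $\gamma_p=1$ and $\gamma_{2^*_s}=N/(N-2s)$. It is positive for $r\in(p_{\rm rad},2^*_s]$, because $u_t\to0$ in $E$, and so in $L^r$, as $t\to0$.

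For $u\ne0$ the function $\pi(u)=u_{1/I(u)}$ belongs to the bounded set $\M$. So \eqref{emb} gives $K_r(\pi(u))\le C$, that is,
\begin{equation}\label{KI}
K_r(u)\le C\,I(u)^{\gamma_r}\qquad\text{for } u\in E,\quad p_{\rm rad}<r\le2^*_s .
\end{equation}

\subsection{The scaled eigenvalues}

We need the following standard properties of the index on symmetric sets that do not contain $0$ (see \cite{FR} or \cite[Chapter 2]{PAO}):
\begin{itemize}
\item $i(\emptyset)=0$ and $i(S^{n-1})=n$;
\item $i(A)\le i(B)$ if there is an odd continuous map $A\to B$;
\item $i(A\cup B)\le i(A)+i(B)$ if $A$ and $B$ are closed.
\end{itemize}
Every pair $\{\pm u\}\subset\M$ belongs to $\F_1$, and $\F_{k+1}\subset\F_k$. Since $J$ is bounded on $\M$,
\begin{equation}\label{l1}
0<\inf_{u\in\M}\frac1{J(u)}=\lambda_1\le\lambda_2\le\cdots .
\end{equation}

The next lemma is used only in Sections \ref{sec4} and \ref{sec5}. For $L>0$ let
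\[
Y_L=\{u\in\M:J(u)\ge1/L\}.
\]

\begin{lemma}\label{eig}
Each $\lambda_k$ is finite, $Y_L\in\F_k$ whenever $L>\lambda_k$, and $\lambda_k\to\infty$.
\end{lemma}

\begin{proof}
The intersection of $\M$ with a $k$-dimensional subspace is compact, and the radial projection is an odd homeomorphism of it onto a sphere $S^{k-1}$. Thus $\lambda_k<\infty$. If $L>\lambda_k$, then $Y_L$ contains a member of $\F_k$ by \eqref{lk}, so $Y_L\in\F_k$.

For any $L>0$, the closure of $Y_L$ in $L^p$ is compact and does not contain $0$. Hence there are finitely many continuous linear functionals $\ell_1,\dots,\ell_n$ on $L^p$ with no common zero in $Y_L$. They define an odd continuous map $Y_L\to S^{n-1}$, so $Y_L\notin\F_{n+1}$ and $\lambda_{n+1}\ge L$.
\end{proof}

\section{Solutions to subscaled problems}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Write $u^\pm=\max\{\pm u,0\}$. Replacing $u$ by $|u|$ or $u^\pm$ increases neither $|u(x)|$ nor $|u(x)-u(y)|$. So these operations map $E$ into itself and do not increase $I$. Define
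\[
\Phi_+(u)=I(u)-\int_{\R^N}F(|x|,u^+)\,dx,\qquad u\in E .
\]

\emph{Step 1: $\Phi_+$ has a minimiser.} By \eqref{fzero}, $f(|x|,0)=0$ and $|f(|x|,t)|\le C(|t|^{p-1}+|t|^{q_4-1})$. Hence the integral term is of class $C^1$ on $L^p\cap L^{q_4}$, with derivative $v\mapsto\int f(|x|,u^+)v\,dx$. By \eqref{emb} it is sequentially weakly continuous on $E$. The functional $I$ is convex, being a sum of powers of norms, and continuous. Thus $\Phi_+$ is sequentially weakly lower semicontinuous.

From \eqref{finf}, \eqref{KI} and $\int a_0|u|\,dx\le C\|u\|\le C(1+I(u)^{1/2})$ we get
\[
\Phi_+(u)\ge I(u)-C\bigl(1+I(u)^{\gamma_{q_1}}+I(u)^{\gamma_{q_2}}+I(u)^{1/2}\bigr).
\]
Since $\gamma_{q_1},\gamma_{q_2}<1$, the functional $\Phi_+$ is coercive. As $E$ is reflexive, $\Phi_+$ attains its minimum at some $u_1$, and $\Phi_+'(u_1)=0$.

\emph{Step 2: the minimum is negative.} Since $\lambda>\lambda_1$, \eqref{l1} provides $w\in\M$ with $\lambda J(w)>1$. The function $v=|w|$ satisfies $I(v)\le1$ and $J(v)=J(w)$. By \eqref{fzero} and \eqref{scal},
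\[
\Phi_+(v_t)\le t\bigl(1-\lambda J(w)\bigr)+C\bigl(t^{\gamma_{q_3}}+t^{\gamma_{q_4}}\bigr).
\]
The right-hand side is negative for small $t>0$, because $\gamma_{q_3},\gamma_{q_4}>1$. So $\Phi_+(u_1)<0$, and $u_1\ne0$.

\emph{Step 3: the minimiser is nonnegative.} We test $\Phi_+'(u_1)=0$ with $u_1^-$. We have $f(|x|,u_1^+)u_1^-=0$, and $(\xi-\eta)(\xi^--\eta^-)\le-(\xi^--\eta^-)^2$ for all real $\xi,\eta$. Therefore
\[
0=\langle u_1,u_1^-\rangle-D\bigl(u_1^2,(u_1^-)^2\bigr)\le-[u_1^-]^2 .
\]
Hence $u_1\ge0$. It follows that $\Phi'(u_1)=\Phi_+'(u_1)=0$ and $\Phi(u_1)=\Phi_+(u_1)<0$.

The nonlinearity $-f(|x|,-t)$ also satisfies \eqref{finf} and \eqref{fzero}, with the same $\lambda$. Steps 1--3 give a nonnegative solution $z$ with negative energy for it. Then $u_2=-z\le0$ solves \eqref{P} and $\Phi(u_2)<0$.
\end{proof}

\begin{remark}
If $f$ is odd in $t$, one may have $u_2=-u_1$. When critical points are isolated, the Morse theoretic approach also gives information on the critical groups of a second solution. That information is not part of the statement of \cite[Theorem 1.1]{GMPR}, and we do not recover it.
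\end{remark}

\section{Solutions to critical problems}\label{sec4}

We begin with an interpolation inequality. Let $\rho\in(p_{\rm rad},2^*_s]$ with $\rho\ne p$. Choose $r\in(p_{\rm rad},2^*_s)$ on the other side of $p$, and write $p=\eta\rho+(1-\eta)r$ with $0<\eta<1$. H\"older's inequality and \eqref{KI} give
\begin{equation}\label{int}
J(u)\le CK_\rho(u)^\eta K_r(u)^{1-\eta}\le CK_\rho(u)^\eta I(u)^{1-\eta\gamma_\rho}.
\end{equation}
In particular, $K_\rho$ has a positive lower bound on each set $Y_L$.

The following elementary lemma takes the place of the density theorem and the nonlocal Brezis-Lieb lemma used in \cite{GMPR}.

\begin{lemma}\label{mono}
For $u,v\in E$ and $w=u-v$,
\begin{equation}\label{mon}
\bigl(I'(u)-I'(v)\bigr)w\ge[w]^2+\tfrac14D(w^2,w^2).
\end{equation}
Moreover, $(u,t)\mapsto u_t$ is continuous on $E\times(0,\infty)$, and so $\pi$ is continuous.
\end{lemma}

\begin{proof}
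Let $\phi=u^2-v^2$. Since $2uw=\phi+w^2$ and $2vw=\phi-w^2$,
\[
D(u^2,uw)-D(v^2,vw)=\tfrac12D(\phi,\phi)+\tfrac12D(u^2+v^2,w^2).
\]
Now $D(\phi,\phi)=\|I_{\alpha/2}*\phi\|_{L^2}^2\ge0$ and $u^2+v^2\ge w^2/2$, which proves \eqref{mon}. Integrating \eqref{mon} along a segment, we obtain
\[
I(v+w)-I(v)-I'(v)w\ge\tfrac12[w]^2+\tfrac1{16}D(w^2,w^2).
\]
So $v_n\rightharpoonup v$ and $I(v_n)\to I(v)$ together imply $v_n\to v$.

Now let $u_n\to u$ and $t_n\to t>0$. The functions $v_n=(u_n)_{t_n}$ are bounded in $E$ and tend to $u_t$ as distributions, hence weakly in $E$. Also $I(v_n)=t_nI(u_n)\to I(u_t)$. Thus $v_n\to u_t$.
\end{proof}

Until the end of the proof of Proposition \ref{LS}, $f$ is given by \eqref{fpow}, with $q,\mu,\nu$ as in either Theorem \ref{crit} or Theorem \ref{near0}. Write $a=\gamma_q$, $b=N/(N-2s)$ and $K_*=K_{2^*_s}$. In both cases
\begin{equation}\label{sign}
(a-1)\mu\ge0,\qquad (b-1)\nu\ge0,\qquad\text{and one of these is positive.}
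\end{equation}
For $u\ne0$ define
\begin{gather*}
\varphi_u(t)=\Phi(u_t)=t\bigl(I(u)-\lambda J(u)\bigr)-t^a\mu K_q(u)-t^b\nu K_*(u),\\
\Lambda(u)=\sup_{t\ge0}\varphi_u(t)\in[0,\infty].
\end{gather*}
By \eqref{sign}, $\varphi_u''<0$ on $(0,\infty)$. Also $\varphi_u(0)=0$, and $|\varphi_u(t)|\to\infty$ as $t\to\infty$. The functional $\Lambda$ is even, and $\Lambda(u_t)=\Lambda(u)$ for $t>0$.

\begin{lemma}\label{red}
The map $\Lambda:E\setminus\{0\}\to[0,\infty]$ is continuous, and it is $C^1$ on the open set $U=\{0<\Lambda<\infty\}$. For $u\in U$, the function $\varphi_u$ has a unique maximum point $t(u)>0$, and
\begin{equation}\label{der}
\Lambda'(u)w=\Phi'(u_{t(u)})\,w_{t(u)}\qquad\text{for all }w\in E .
\end{equation}
\end{lemma}

\begin{proof}
As a supremum of continuous functions, $\Lambda$ is lower semicontinuous, hence continuous wherever it is infinite. If $\Lambda(u)<\infty$, then $\varphi_u(t)\to-\infty$, so $\varphi_u'(T)<0$ for some $T>0$. For $v$ near $u$ we also have $\varphi_v'(T)<0$. By concavity $\Lambda(v)=\max_{[0,T]}\varphi_v$, which is continuous in $v$.

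If $u\in U$, the maximum is attained at the unique zero $t(u)>0$ of $\varphi_u'$. The explicit formula shows that $\varphi_u(t)$ and $\varphi_u'(t)$ are $C^1$ in $(u,t)$ for $t>0$. Since $\varphi_u''<0$, the implicit function theorem shows that $t(\cdot)$ is $C^1$. Differentiating $\Lambda(u)=\varphi_u(t(u))$ gives \eqref{der}, because $\varphi_u'(t(u))=0$ and $u\mapsto u_t$ is a bounded linear map.
\end{proof}

Let $\mathbb S$ be the best constant in $\mathbb S\|u\|_{L^{2^*_s}}^2\le[u]^2$. Put $c^*=\frac sN\mathbb S^{N/(2s)}$ if $\nu=1$, and $c^*=\infty$ if $\nu=0$.

\begin{lemma}\label{PS}
Let $u_n\in U$ satisfy $I(u_n)\to1$, $\Lambda(u_n)\to c\in(0,c^*)$ and $\Lambda'(u_n)\to0$. Then $(u_n)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Let $t_n=t(u_n)$ and $v_n=(u_n)_{t_n}$. The equation $\varphi_{v_n}'(1)=0$ reads
\begin{equation}\label{poh}
I(v_n)-\lambda J(v_n)=a\mu K_q(v_n)+b\nu K_*(v_n).
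\end{equation}
Since $(b-1)/2^*_s=s/N$, it follows that
\begin{equation}\label{key}
c+o(1)=\Phi(v_n)=(a-1)\mu K_q(v_n)+\nu\,\frac sN\int_{\R^N}|v_n|^{2^*_s}\,dx .
\end{equation}
By \eqref{sign} both terms on the right are nonnegative, hence bounded. So the right-hand side of \eqref{poh} is bounded, and so is $K_\rho(v_n)$ for at least one $\rho\in\{q,2^*_s\}$. Then \eqref{int} gives $I(v_n)\le C+CI(v_n)^{1-\eta\gamma_\rho}$, so $(v_n)$ is bounded in $E$.

No subsequence of $(v_n)$ tends to $0$, as $c>0$. Thus $t_n=I(v_n)/I(u_n)$ stays in a compact subset of $(0,\infty)$, and \eqref{der} yields $\Phi'(v_n)\to0$. Along a subsequence, $t_n\to t>0$ and $v_n\rightharpoonup v$ in $E$, while $w_n=v_n-v$ tends to $0$ in $L^p\cap L^q$ and almost everywhere.

The functions $|v_n|^{2^*_s-2}w_n$ are bounded in $L^{(2^*_s)'}$ and tend to $0$ almost everywhere, hence weakly. So $\int|v_n|^{2^*_s-2}w_nv\,dx\to0$. Using this together with \eqref{mon}, $I'(v)w_n\to0$ and $\Phi'(v_n)w_n\to0$, we find
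\begin{align*}
[w_n]^2+\tfrac14D(w_n^2,w_n^2)
&\le\nu\int_{\R^N}|v_n|^{2^*_s-2}v_nw_n\,dx+o(1)\\
&=\nu\int_{\R^N}|v_n|^{2^*_s-2}w_n^2\,dx+o(1)\\
&\le\frac{\nu}{\mathbb S}\Bigl(\int_{\R^N}|v_n|^{2^*_s}dx\Bigr)^{2s/N}[w_n]^2+o(1).
\end{align*}
By \eqref{key} and $c<c^*$, the coefficient of $[w_n]^2$ in the last line has upper limit less than $1$. Hence $v_n\to v$ in $E$, and $u_n=(v_n)_{1/t_n}\to v_{1/t}$ by Lemma \ref{mono}.
\end{proof}

We recall the equivariant quantitative deformation lemma.

\begin{lemma}[{\cite[Lemmas 2.3 and 3.1]{Willem}}]\label{def}
Let $H\in C^1(E,\R)$ be even, let $A\subset E$ be symmetric, and let $c\in\R$ and $\varepsilon,\delta>0$. Suppose that $\|H'(u)\|\ge8\varepsilon/\delta$ whenever $\operatorname{dist}(u,A)\le2\delta$ and $|H(u)-c|\le2\varepsilon$. Then there is an odd continuous map $h:E\to E$ such that $\|h(u)-u\|\le\delta$ for all $u$, and $H(h(u))\le c-\varepsilon$ for all $u\in A$ with $H(u)\le c+\varepsilon$.
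\end{lemma}

Now replace $1/J$ by $\Lambda$ in \eqref{lk}, and set
\[
c_k=\inf_{Y\in\F_k}\ \sup_{u\in Y}\Lambda(u).
\]
The next proof is the usual Lusternik-Schnirelmann argument, except that we deform in $E$ and return to $\M$ by $\pi$, which preserves $\Lambda$. No Lagrange multiplier appears, and this is why no Pohozaev identity is needed.

\begin{proposition}\label{LS}
If $c_k>0$ and $c_{k+m-1}<c^*$, then \eqref{P} has at least $m$ pairs of solutions with positive energy.
\end{proposition}

\begin{proof}
We may assume that there are only finitely many solutions with positive energy. Fix $j\in\{k,\dots,k+m-1\}$ and put $c=c_j\in(0,c^*)$. Since $\Phi$ is even, it suffices to show that $c$ is a critical value of $\Phi$ and that $c_{j+1}>c$.

Let $Z=\{u\in\M:\Lambda(u)=c,\ \Lambda'(u)=0\}$. By \eqref{der}, the map $u\mapsto u_{t(u)}$ sends $Z$ to solutions with energy $c$. It has the left inverse $\pi$, so $Z$ is finite. Let $B$ be a union of pairwise disjoint closed balls of equal radius, one centred at each point of $Z$. There is an odd continuous map $B\to\{\pm1\}$, so $i(B)\le1$. The set $A=\M\setminus\operatorname{int}B$ is closed, symmetric and disjoint from $Z$.

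For all small $\delta>0$, with $\varepsilon=\delta^2$, we have
\[
\|\Lambda'(u)\|\ge8\delta\quad\text{whenever}\quad\operatorname{dist}(u,A)\le2\delta\ \text{ and }\ |\Lambda(u)-c|\le2\varepsilon .
\]
Indeed, $I$ is Lipschitz on bounded sets, so otherwise Lemma \ref{PS} would produce a point of $A\cap Z$.

To have a functional defined on all of $E$, let $H=\chi(I)\zeta(\Lambda)$ and $H(0)=0$. Here $\chi\in C_c^\infty(0,\infty)$ equals $1$ near $1$, while $\zeta$ is smooth, nondecreasing, constant near $0$ and near $\infty$, and equal to the identity near $c$. Then $H$ is even, and it is $C^1$ by Lemma \ref{red}. For small $\delta$ we have $H=\zeta(\Lambda)$ within distance $3\delta$ of $\M$, so Lemma \ref{def} applies.

Write $\M^d=\{u\in\M:\Lambda(u)\le d\}$. The odd continuous map $\pi\circ h$ sends $A\cap\M^{c+\varepsilon}$ into $\M^{c-\varepsilon}$. By the definition of $c_j$ and the properties of the index,
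\[
j\le i(\M^{c+\varepsilon})\le i(\M^{c-\varepsilon})+i(B)\le j-1+i(B)\le j .
\]
Thus $i(B)=1$, so $Z\ne\emptyset$ and $c$ is a critical value of $\Phi$. Moreover $i(\M^{c+\varepsilon})=j$, so $c_{j+1}\ge c+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Here $a,b>1$. We first show that $c_k>0$ whenever $\lambda<\lambda_k$. Fix $L\in(\lambda^+,\lambda_k)$. Every $Y\in\F_k$ contains a point $u$ with $J(u)<1/L$, and at this point
\[
\Lambda(u)\ge\max_{t\ge0}\Bigl[\Bigl(1-\frac{\lambda^+}{L}\Bigr)t-C\mu t^a-Ct^b\Bigr]>0,
\]
with $C$ independent of $Y$. By Proposition \ref{LS}, it remains to arrange that $c_{k+m-1}<c^*$.

(i) Let $0<\lambda<\lambda_k$ and $L\in(\lambda_k,2\lambda_k)$. Since $\lambda_k=\lambda_{k+m-1}$, Lemma \ref{eig} gives $Y_L\in\F_{k+m-1}$. By \eqref{int}, $K_*\ge\kappa>0$ on $Y_{2\lambda_k}\supset Y_L$. As $\mu\ge0$,
\[
c_{k+m-1}\le\max_{t\ge0}\Bigl[\Bigl(1-\frac\lambda L\Bigr)t-\kappa t^b\Bigr]=C_k\Bigl(1-\frac\lambda L\Bigr)^{N/(2s)},
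\]
where $C_k$ does not depend on $\lambda$, $\mu$ or $L$. Letting $L\downarrow\lambda_k$, we get $c_{k+m-1}\le C_k(1-\lambda/\lambda_k)^{N/(2s)}$. This is less than $c^*$ for $\lambda$ close to $\lambda_k$.

(ii) By Lemma \ref{eig} we can choose $k$ with $\lambda_k>\lambda$, and then $L>\lambda_{k+m-1}$. On $Y_L\in\F_{k+m-1}$ we have $J\le1/\lambda_1$, and $K_q\ge\kappa>0$ by \eqref{int}. Hence
\[
c_{k+m-1}\le\max_{t\ge0}\Bigl[\Bigl(1+\frac{|\lambda|}{\lambda_1}\Bigr)t-\mu\kappa t^a\Bigr]=C\mu^{-1/(a-1)},
\]
which is less than $c^*$ for large $\mu$.
\end{proof}

\section{Solutions to problems with a subscaled term at the origin}\label{sec5}

\begin{proof}[Proof of Theorem \ref{near0}]
Now $0<a<1<b$ and $\lambda>0$. If $u\in\M\setminus Y_{2\lambda}$, then $\varphi_u(t)\ge t/2-Ct^b$. If $u\in Y_{2\lambda}$, then $K_q(u)\ge\kappa>0$ by \eqref{int}, so $\varphi_u(t)\ge|\mu|\kappa t^a-Ct-Ct^b$. Both lower bounds are independent of $u$ and positive for small $t>0$. Hence $c_1>0$.

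Fix $L\in(\lambda_k,\lambda)$. Since $Y_L\in\F_k$,
\[
c_k\le\max_{t\ge0}\Bigl[C|\mu|t^a-\Bigl(\frac\lambda L-1\Bigr)t\Bigr]=C'|\mu|^{1/(1-a)},
\]
with $C'$ independent of $\mu$. So $c_k<c^*$ for every $\mu<0$ if $\nu=0$, and for small $|\mu|$ if $\nu=1$. Proposition \ref{LS}, applied to the levels $c_1,\dots,c_k$, gives $k$ pairs of solutions.
\end{proof}

\begin{remark}
For $s=1$, $N=3$, $\alpha=2$ and $\nu=0$, the existence of $k$ pairs of solutions for every $\lambda>\lambda_k$ is due to Perera and Silva \cite{PS1}.
\end{remark}

\end{document}
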